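\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Sn}[1]{\mathbb{S}^{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pto}{\to_*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\north}{\mathrm{N}}
\newcommand{\south}{\mathrm{S}}
\newcommand{\defeq}{\vcentcolon\equiv}

\begin{document}

\title[Symmetries of spheres: a short proof]{Symmetries of spheres in univalent foundations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cagne, Buchholtz, Kraus and Bezem proved in univalent foundations that, for
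$n\ge2$, the type $\Sn n=\Sn n$ consists of two equivalent components with
fundamental group $\ZZ/2\ZZ$. We give a short proof that needs no Whitehead
products, James construction or cohomology. It does not assume Brunerie's
theorem $\pi_4(\Sn3)\cong\ZZ/2\ZZ$, which is reproved along the way. The number
$2$ is read off from a single identity between meridians of the $2$-sphere.
\end{abstract}

\maketitle

\section{Introduction}

In univalent foundations, types behave like spaces up to homotopy, and an
identification of two types is the same thing as an equivalence between them
\cite{HoTT}. Spheres are available as higher inductive types, so one can ask for
the homotopy type of $\Sn n=\Sn n$, the type of symmetries of the $n$-sphere.
Cagne, Buchholtz, Kraus and Bezem \cite{CBKB} obtained the following answer in low
degrees.

\begin{thm}\label{thm:main}
There is an equivalence $(\Sn1=\Sn1)\simeq(\Sn1+\Sn1)$. For $n\ge2$, the type
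$\Sn n=\Sn n$ has exactly two connected components, those of $\id$ and $-\id$.
They are equivalent, and each has fundamental group $\ZZ/2\ZZ$.
\end{thm}

The fundamental groups are the hard part. Their known calculation has three
layers, all involving the Whitehead square $[\iota_2,\iota_2]$ in $\pi_3(\Sn2)$.
The first identifies the connecting maps of an evaluation fibration with
Whitehead products \cite[Sec.~6]{CBKB}. The second, needed for $n\ge3$, is
Brunerie's isomorphism
$\pi_4(\Sn3)\cong\pi_3(\Sn2)/\langle[\iota_2,\iota_2]\rangle$. It comes from the
James construction \cite{Brunerie}, or from its second stage alone \cite{LM}. The
third shows that $[\iota_2,\iota_2]$ is twice a generator. Brunerie does this
with cohomology rings and the Gysin sequence, and Ljungstr\"om and M\"ortberg
\cite{LM} by tracing a representative through the Hopf fibration. Most recently,
Cagne \cite{Cagne} does it with the James--Hopf map and cup products on the torus.

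We replace all three layers by working with the connecting map itself. Writing
$m(x)$ for the meridian of $\Sn2$ through $x:\Sn1$, we show that
\begin{equation}\label{eq:key}
  m(t^2x)=\bigl(m(t)\cdot m(1)^{-1}\bigr)\cdot m(x)\cdot\bigl(m(1)^{-1}\cdot m(t)\bigr)
  \qquad\text{for all }t,x:\Sn1 .
\end{equation}
The outer factors only move the poles. The identity therefore exhibits the
connecting map as the loop of rotations traversed twice, and it remains to see
that this loop is a generator.

The geometry behind this is classical. The tangent bundle of the $2$-sphere has
clutching function $t\mapsto t^2$, a product of two reflections
\cite[\S23]{Steenrod}. The passage from rotations to homotopy groups of spheres is
G.\,W.~Whitehead's $J$-homomorphism \cite{Wh42}, and the use of the evaluation
fibration goes back to \cite{Wh46}. Reflections also enter the synthetic treatment
of tangent bundles in \cite{BCM}. None of these results is used below.

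\medskip
\paragraph{\bf Setting and assumptions.}
We use the type theory of \cite{HoTT}, with univalence, pushouts and truncations,
and no classical axioms. As in \cite{CBKB}, $q\cdot p$ is the path $p$ followed by
$q$, and $A=B$ is identified with $A\simeq B$. A suspension $\Sigma X$ has poles
$\north,\south$ and meridians $m(x):\north=\south$, and is pointed at $\north$. Its
self-map $-\id$ exchanges the poles and reverses every meridian. We take
$\Sn{n+1}\defeq\Sigma\Sn n$ for $n\ge1$.

For $X$ pointed at $x_0$, put $\sigma(x)\defeq m(x_0)^{-1}\cdot m(x)$. The map
$f\mapsto\Omega f\circ\sigma$ is a natural equivalence
$(\Sigma X\pto Y)\simeq(X\pto\Omega Y)$, and iterating it gives
$(\Sn n\pto Y)\simeq\Omega^nY$ \cite[Sec.~6.5]{HoTT}. We write $|f|$ for the class
in $\pi_n(Y)$ of $f:\Sn n\pto Y$, and $g_*$ for the homomorphism induced by a
pointed map $g$. We set $\iota_n\defeq|\id_{\Sn n}|$.

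If two pointed maps are equal as unpointed maps, their induced homomorphisms
differ by the action of a loop in the target. So they have the same kernel, and
they coincide when the target is a loop space. By the Eckmann--Hilton argument,
path inversion acts as $-1$ on $\pi_k(\Omega Y)$ for $k\ge1$. Apart from such
elementary facts, we rely on the following results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:spheres} $\Sn n$ is $(n-1)$-connected and $\Sn1$ is a $1$-type. The
  groups $\pi_n(\Sn n)$, for $n\ge1$, and $\pi_3(\Sn2)$ are infinite cyclic
  \cite[Secs.~8.1, 8.2, 8.6]{HoTT}.
\item\label{F:les} Fiber sequences give long exact sequences of homotopy groups.
  A $k$-connected map is bijective on $\pi_i$ for $i\le k$ and surjective on
  $\pi_{k+1}$ \cite[Sec.~8.4]{HoTT}.
\item\label{F:BG} Pointed maps between pointed connected $1$-types are equivalent,
  via $\pi_1$, to homomorphisms of their fundamental groups \cite{BvDR}.
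\item\label{F:flat} (Flattening.) Let $H$ be a type family over $\Sigma X$, with
  transport $e_y:H(\north)\simeq H(\south)$ along $m(y)$. Its total space is the
  pushout of the two maps $(y,u)\mapsto u$ and $(y,u)\mapsto e_y(u)$ out of
  $X\times H(\north)$, and the path attached to $(y,u)$ lies over $m(y)$
  \cite[Lem.~8.5.3]{HoTT}.
\item\label{F:freud} (Freudenthal.) If $X$ is pointed and $k$-connected, $k\ge0$,
  then $\sigma:X\to\Omega\Sigma X$ is $2k$-connected \cite[Thm.~8.6.4]{HoTT}.
\item\label{F:BM} (Blakers--Massey.) If $A\to B$ is $k$-connected and $A\to C$ is
  $l$-connected, with pushout $D$, then $A\to B\times_DC$ is $(k+l)$-connected
  \cite[Thm.~8.10.2]{HoTT}, \cite{HFLL}.
\end{enumerate}

\medskip
\paragraph{\bf Contributions and overview of the paper.}
Sections~\ref{sec:circle} and~\ref{sec:components} settle the circle and count the
components, by standard arguments included for completeness.
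Section~\ref{sec:interlude} singles out an element $w$ of $\pi_3(\Sn2)$. The new
work is in Section~\ref{sec:two}, where $w$ is shown to be twice a generator, and
in Section~\ref{sec:higher}, where the same $w$ is shown to control all higher
spheres. Section~\ref{sec:conclusion} compares the proof with the earlier ones.

\section{Symmetries of the circle}\label{sec:circle}

We write $1$ for the base point of $\Sn1$ and $xy$ for the usual multiplication
\cite[Lem.~8.5.8]{HoTT}. We write $x\mapsto\bar x$ for the pointed map that reverses
the generating loop. On $\pi_1(\Sn1)\cong\ZZ$ these operations induce addition and
negation. By \ref{F:BG}, applied to maps $(\Sn1)^k\pto\Sn1$, every identity of
abelian groups then holds in $\Sn1$, as a path depending on the variables. We
shall never need a coherence between these paths.

\begin{thm}\label{thm:circle}
$(\Sn1=\Sn1)\simeq(\Sn1+\Sn1)$.
\end{thm}

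\begin{proof}
We follow the remark on H-spaces in \cite[Sec.~8]{CBKB}. Multiplication by $t$ is a
pointed equivalence $(\Sn1,1)\simeq(\Sn1,t)$. Sorting maps by their value at $1$
thus gives
\[
  (\Sn1\to\Sn1)\simeq\sum_{t:\Sn1}\bigl((\Sn1,1)\pto(\Sn1,t)\bigr)
  \simeq\Sn1\times(\Sn1\pto\Sn1),
\]
where $(t,g)$ stands for $x\mapsto t\,g(x)$. This map is an equivalence exactly when
$g$ is. By \ref{F:BG}, such $g$ form the two-element set of automorphisms of $\ZZ$.
\end{proof}

\section{Symmetries of the \texorpdfstring{$n$}{n}-sphere}\label{sec:components}

Components are counted by the degree, as in \cite{BF,CBKB}. Every endomorphism of
an infinite cyclic group is multiplication by an integer. This gives a way to
recognize generators, which we use here and again in Section~\ref{sec:two}.

\begin{lem}\label{lem:generator}
Let $a$ be an element of an infinite cyclic group. If every element is the image
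of $a$ under some endomorphism, then $a$ is a generator.\qed
\end{lem}

Since $|f|=f_*(\iota_n)$ for every $f:\Sn n\pto\Sn n$, the class $\iota_n$ generates
$\pi_n(\Sn n)$. Define the integer $\deg f$ by $|f|=(\deg f)\,\iota_n$.

\begin{prop}\label{prop:components}
For $n\ge2$, the type $\Sn n=\Sn n$ has exactly two components, those of $\id$ and
$-\id$. They are equivalent, and the fundamental group at any point is isomorphic
to $\pi_1(\Sn n\to\Sn n,\id)$.
\end{prop}

\begin{proof}
The homomorphism $f_*$ is multiplication by $\deg f$, and $|f\circ g|=f_*|g|$. So
$\deg$ is an isomorphism from the monoid $\|\Sn n\pto\Sn n\|_0$ to $(\ZZ,\times)$.
Forgetting the pointing path is bijective on components, because its fibers
$f(\north)=\north$ are connected. Hence $\|\Sn n\to\Sn n\|_0\cong(\ZZ,\times)$ as well.

Being an equivalence is a proposition, so a map is an equivalence exactly when its
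class in this monoid is invertible. Thus $\Sn n=\Sn n$ is the union of the
components of $\Sn n\to\Sn n$ of degrees $1$ and $-1$. Point $-\id$ by
$m(x_0)^{-1}$, where $x_0$ is the base point of $\Sn{n-1}$. Then
\[
  \Omega(-\id)(\sigma(x))
  =m(x_0)^{-1}\cdot\bigl(m(x_0)\cdot m(x)^{-1}\bigr)\cdot m(x_0)=\sigma(x)^{-1},
\]
so $|{-\id}|=-\iota_n$, and $-\id$ has degree $-1$. Finally, composition with a
symmetry $g$ is a self-equivalence of $\Sn n=\Sn n$ that takes $\id$ to $g$.
\end{proof}

\section{Interlude on evaluation and null-homotopies}\label{sec:interlude}

Let $n\ge2$ and let $j:\Sn n\pto Y$ have pointing path $j_0:j(\north)=y_0$.
Evaluation at $\north$ gives a fiber sequence
\[
  (\Sn n\pto Y)\longrightarrow(\Sn n\to Y)\xrightarrow{\ \ev\ }Y,
\]
in which both function types are pointed at $j$. Up to inversion of loops, which
does not affect exactness, its connecting map is
\[
  \kappa_j:\Omega Y\to(\Sn n\pto Y),\qquad p\mapsto(j,\;p^{-1}\cdot j_0).
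\]
We identify $\pi_1(\Sn n\pto Y,j)$ with $\pi_{n+1}(Y)$ using the equivalence
$(\Sn n\pto Y)\simeq\Omega^nY$, followed by the translation that moves the image of
$j$ to $\refl$. With $\partial_j$ induced by $\kappa_j$, we get an exact sequence
\begin{equation}\label{eq:les}
  \pi_2(\Sn n\to Y,j)\xrightarrow{\ \ev_*\ }\pi_2(Y)\xrightarrow{\ \partial_j\ }
  \pi_{n+1}(Y)\longrightarrow\pi_1(\Sn n\to Y,j)\longrightarrow\pi_1(Y).
\end{equation}
For $g:Y\pto Z$ we have $g\circ\kappa_j(p)=\kappa_{g\circ j}(\Omega g(p))$, and
$\Omega^ng$ commutes with translations. Therefore
$g_*\circ\partial_j=\partial_{g\circ j}\circ g_*$. Taking $n=2$, we define
\[
  w\defeq\partial_{\id}(\iota_2):\pi_3(\Sn2).
\]

\begin{lem}\label{lem:ev}\leavevmode
\begin{enumerate}
\item\label{ev:two} $\pi_1(\Sn2\to\Sn2,\id)\cong\pi_3(\Sn2)/\langle w\rangle$.
\item\label{ev:high} $\pi_1(\Sn n\to\Sn n,\id)\cong\pi_{n+1}(\Sn n)$ for $n\ge3$.
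\item\label{ev:lift} For $j:\Sn2\pto Y$, we have $j_*(w)=0$ if and only if $|j|$ is
  in the image of $\ev_*:\pi_2(\Sn2\to Y,j)\to\pi_2(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims are \eqref{eq:les} together with the connectivity of spheres.
The third is exactness at $\pi_2(Y)$, since
$j_*(w)=\partial_j(j_*\iota_2)=\partial_j|j|$.
\end{proof}

For any map $f:X\to Z$, its type of \emph{null-homotopies} is
\[
  \Null(f)\defeq\sum_{z:Z}\prod_{x:X}f(x)=z .
\]

\begin{lem}\label{lem:null}
If $Z$ is a $k$-type, $k\ge1$, and $f:\Sn k\to Z$, then $\Null(f)$ is a proposition.
\end{lem}

\begin{proof}
We may assume that $\Null(f)$ has an element, and hence that $f$ is constant at
some $y$. Then $\Null(f)$ is $\sum_{z}(\Sn k\to(y=z))$. Since $\Sn k$ is
$(k-1)$-connected and $y=z$ is a $(k-1)$-type, this is equivalent to the
contractible type $\sum_z(y=z)$.
\end{proof}

\section{The components of \texorpdfstring{$\Sn2=\Sn2$}{S2 = S2}}\label{sec:two}

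Our goal here is the first of the two fundamental groups.

\begin{thm}\label{thm:two}
The element $w$ is twice a generator of $\pi_3(\Sn2)$. Consequently
$\pi_1(\Sn2\to\Sn2,\id)\cong\ZZ/2\ZZ$.
\end{thm}

By the universal property of the suspension, $\Sn2\pto\Sn2$ is equivalent to
\[
  F\defeq\sum_{z:\Sn2}\bigl(\Sn1\to(\north=z)\bigr),\qquad\text{via}\quad
  (f,f_0)\mapsto\bigl(f(\south),\;x\mapsto\ap_f(m(x))\cdot f_0^{-1}\bigr).
\]
The identity becomes the base point $(\south,m)$, so $\pi_1(F)\cong\pi_3(\Sn2)$ is
infinite cyclic. The connecting map $\kappa_\id$ becomes the map $\kappa$ below, and
rotation about the poles gives a loop $\rho$:
\begin{align*}
  \kappa&:\Omega\Sn2\pto F, & \kappa(p)&\defeq\bigl(\south,\;x\mapsto m(x)\cdot p\bigr),\\
  \rho&:\Sn1\pto F, & \rho(t)&\defeq\bigl(\south,\;x\mapsto m(tx)\bigr).
\end{align*}
As $\sigma:\Sn1\pto\Omega\Sn2$ represents $\iota_2$, we have $w=|\kappa\circ\sigma|$ in
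$\pi_1(F)$. There are two steps:
\begin{itemize}
\item we derive \eqref{eq:key} and conclude that $w=2|\rho|$;
\item we show that $|\rho|$ generates $\pi_1(F)$.
\end{itemize}

\subsection{Two reflections make a double rotation}

For the map $\sigma$, the next lemma is known \cite[Lem.~3.3]{CBKB},
\cite[Lem.~2.4]{Cagne}. What matters for us is that the path is a function of $g$,
so that $g$ may depend on a further point of the circle.

\begin{lem}\label{lem:reflect}
For every type $Y$, points $y,z:Y$, map $g:\Sn1\to(y=z)$ and $x:\Sn1$, there is a
path
\[
  g(\bar x)=g(1)\cdot g(x)^{-1}\cdot g(1).
\]
\end{lem}

\begin{proof}
By the universal property of the circle, $g$ is given by a path $p:y=z$ and a loop
$\ell:p=p$. By path induction we may take $p\equiv\refl$, so that $\ell$ is in
$\Omega^2(Y,y)$. It then suffices to identify the maps $x\mapsto g(\bar x)$ and
$x\mapsto g(x)^{-1}$. Both send $1$ to $\refl$. They send the generating loop to
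$\ell^{-1}$ and to $\ap_{(-)^{-1}}(\ell)$, the inverses of $\ell$ for vertical and for
horizontal composition. These agree, because the two compositions agree on
$\Omega^2(Y,y)$ \cite[proof of Thm.~2.1.6]{HoTT}.
\end{proof}

\begin{prop}\label{prop:double}
$w=2|\rho|$.
\end{prop}

\begin{proof}
Let $t,x:\Sn1$. Apply Lemma~\ref{lem:reflect} to the map $u\mapsto m(tu)$ at the point
$\bar t\bar x$, and to the map $m$ at the point $x$. This gives
\[
  m(t^2x)=m(t)\cdot m(\bar x)^{-1}\cdot m(t),\qquad
  m(\bar x)^{-1}=m(1)^{-1}\cdot m(x)\cdot m(1)^{-1}.
\]
Substituting the second path into the first yields \eqref{eq:key}, that is,
\[
  m(t^2x)=q_t\cdot m(x)\cdot\sigma(t),\qquad\text{where }
  q_t\defeq m(t)\cdot m(1)^{-1}:\south=\south .
\]
Transport along a loop $q:\south=\south$ identifies any point $(\south,g)$ of $F$ with
$(\south,x\mapsto q\cdot g(x))$. Hence, for all $t:\Sn1$,
\[
  \rho(t^2)=\bigl(\south,\;x\mapsto q_t\cdot m(x)\cdot\sigma(t)\bigr)
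  =\bigl(\south,\;x\mapsto m(x)\cdot\sigma(t)\bigr)=\kappa(\sigma(t)).
\]
The map $t\mapsto t^2$ has degree $2$, so $2|\rho|$ and $w$ are represented by freely
homotopic loops. They are therefore conjugate in $\pi_1(F)$, which is abelian.
\end{proof}

\subsection{The rotation is a generator}

We lift $\rho$ through the Hopf fibration to a loop with a universal property, so
that Lemma~\ref{lem:generator} applies.

\begin{prop}\label{prop:generator}
The class $|\rho|$ generates $\pi_1(F)$.
\end{prop}

\begin{proof}
Let $H$ be the Hopf family over $\Sn2$: we have $H(\north)\equiv H(\south)\equiv\Sn1$,
and transport along $m(y)$ is $u\mapsto yu$. As $\Sn2$ is connected, every $H(z)$ is
a $1$-type. Let $T\defeq\sum_zH(z)$. In the pushout \ref{F:flat}, make the
invertible substitution $(y,u)=(tx,\bar x)$, for which $yu=t$. This presents $T$ as
the join $\Sn1*\Sn1$, with constructors
\[
  i(x)\defeq(\north,\bar x),\qquad k(t)\defeq(\south,t),\qquad
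  \gamma(x,t):i(x)=k(t)\ \text{ lying over }m(tx).
\]
The last two constructors together form a map
\[
  \tilde\rho:\Sn1\to\Null(i),\qquad\tilde\rho(t)\defeq\bigl(k(t),\;x\mapsto\gamma(x,t)\bigr),
\]
and we point $\Null(i)$ at $\tilde\rho(1)$.

The projection $T\to\Sn2$ induces a map $\Null(i)\to F$ that carries $\tilde\rho$ to
$\rho$. Splitting points and paths of $T$ into their two components gives
\[
  \Null(i)\;\simeq\sum_{(z,g):F}\ \sum_{v:H(z)}\ \prod_{x:\Sn1}
  \mathrm{transport}^H(g(x),\bar x)=v .
\]
So the fiber over $(z,g)$ is the type of null-homotopies of a map $\Sn1\to H(z)$.
This is a proposition by Lemma~\ref{lem:null}. Thus $\Null(i)\to F$ is an embedding,
and $\pi_1(\Null(i))\cong\pi_1(F)$ is infinite cyclic. It remains to see that
$|\tilde\rho|$ generates it.

Let $\ell:\Sn1\pto\Null(i)$ be any loop. Write $\ell(t)$ as a point $k'(t):T$ together
with paths $\gamma'(x,t):i(x)=k'(t)$. By the universal property of the join, there
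is a map $\varphi:T\to T$ that sends $(i,k,\gamma)$ to $(i,k',\gamma')$. In other words,
$\varphi\circ i=i$, and the resulting map
$\Phi:\Null(i)\to\Null(\varphi\circ i)\simeq\Null(i)$ satisfies
$\Phi\circ\tilde\rho=\ell$. Point $\Phi$ by the path
$\Phi(\tilde\rho(1))=\ell(1)=\tilde\rho(1)$. Then $|\ell|=\Phi_*|\tilde\rho|$, and
Lemma~\ref{lem:generator} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Combine Propositions~\ref{prop:double} and~\ref{prop:generator} with
Lemma~\ref{lem:ev}\ref{ev:two}.
\end{proof}

\section{The components of \texorpdfstring{$\Sn n=\Sn n$ for $n\ge3$}{Sn = Sn for higher n}}\label{sec:higher}

We now show that suspension kills $w$ and nothing else. Detecting $\pi_4(\Sn3)$ by
a family of $3$-types over $\Sn3$ is the method of \cite[Sec.~4]{LM}; see also
\cite[Sec.~2.2]{BCFR}, which relates H-space structures to evaluation. Here the
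family is supplied by Lemma~\ref{lem:ev}\ref{ev:lift}, so it need not be built
cell by cell.

\begin{prop}\label{prop:stable}
The homomorphism $\sigma_*:\pi_3(\Sn2)\to\pi_3(\Omega\Sn3)\cong\pi_4(\Sn3)$ is
surjective, with kernel $\langle w\rangle$.
\end{prop}

\begin{proof}
By \ref{F:freud}, $\sigma$ is $2$-connected, so $\sigma_*$ is surjective. Next,
consider the pointed map
\[
  \Omega\Sn3\pto(\Sn2\to\Omega\Sn3,\;\sigma),\qquad p\mapsto(x\mapsto p\cdot\sigma(x)).
\]
Its composite with $\ev$ is an equivalence. So $\ev_*$ is surjective, and
$\sigma_*(w)=0$ by Lemma~\ref{lem:ev}\ref{ev:lift}.

It remains to prove $\ker\sigma_*\subseteq\langle w\rangle$. This is a proposition, so
we may choose $\alpha:\Sn3\pto\Sn2$ representing $w$. Let $C$ be the pushout of
$\alpha$ and $\Sn3\to\mathbf1$, let $P\defeq\|C\|_3$, and let $j:\Sn2\to P$ be the
canonical map. Point $P$ at $j(\north)$. We show that $\ker j_*=\langle w\rangle$ on
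$\pi_3$, and that $j$ factors through $\sigma$.

The map $\Sn3\to\mathbf1$ is $2$-connected. The map $\alpha$ is $0$-connected, since
$\Sn3$ and the path types of $\Sn2$ are connected. By \ref{F:BM}, $\alpha$ lifts to a
$2$-connected map from $\Sn3$ to the fiber of $\Sn2\to C$, and this lift is
surjective on $\pi_3$. By exactness, and since $\pi_3(C)\cong\pi_3(P)$, we get
$\ker j_*=\operatorname{im}\alpha_*=\langle w\rangle$.

In particular $j_*(w)=0$. By Lemma~\ref{lem:ev}\ref{ev:lift} we may choose
\[
  \nu:\Sn2\to(\Sn2\to P)\qquad\text{with}\quad\nu(\north)=j
  \quad\text{and}\quad\nu(x)(\north)=j(x)\ \text{ for all }x.
\]
By the universal properties of $C$ and of the truncation, the fiber of
$(-)\circ j:(P\to P)\to(\Sn2\to P)$ over a map $g$ is $\Null(g\circ\alpha)$. This is a
proposition by Lemma~\ref{lem:null}. The fiber over $\nu(\north)$ contains $\id_P$,
and $\Sn2$ is connected. So for each $x$ there is a unique $\mu(x):P\to P$ with
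$\mu(x)\circ j=\nu(x)$, and $\mu(\north)=\id_P$. By connectedness again, every
$\mu(x)$ is an equivalence.

Form the family over $\Sn3$ with fiber $P$ at both poles and transport $\mu(x)$ along
$m(x)$. Let $e:\Omega\Sn3\pto P$ transport the point $j(\north)$ along a loop. Then
\[
  e(\sigma(x))=\mu(\north)^{-1}\bigl(\mu(x)(j(\north))\bigr)=\nu(x)(\north)=j(x)
\]
for all $x$. Hence $\ker\sigma_*\subseteq\ker j_*=\langle w\rangle$.
\end{proof}

\begin{thm}\label{thm:higher}
For $n\ge3$ we have $\pi_1(\Sn n\to\Sn n,\id)\cong\pi_{n+1}(\Sn n)\cong\ZZ/2\ZZ$.
\end{thm}

\begin{proof}
The first isomorphism is Lemma~\ref{lem:ev}\ref{ev:high}.
Proposition~\ref{prop:stable} and Theorem~\ref{thm:two} give
$\pi_4(\Sn3)\cong\ZZ/2\ZZ$. For $n\ge3$, the map $\sigma:\Sn n\to\Omega\Sn{n+1}$ is
$(2n-2)$-connected and $n+1\le2n-2$. So
$\pi_{n+1}(\Sn n)\cong\pi_{n+2}(\Sn{n+1})$, and the claim follows by induction.
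\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The circle is Theorem~\ref{thm:circle}. For $n\ge2$,
Proposition~\ref{prop:components} gives the two equivalent components. Their
fundamental group is given by Theorem~\ref{thm:two} for $n=2$ and by
Theorem~\ref{thm:higher} for $n\ge3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Each of the three layers described in the introduction has been removed or
shortened. The identification of connecting maps with Whitehead products is no
longer needed, because $w$ is defined by the connecting map and used only in that
form. The James construction and the cell structure of $\Sn2\times\Sn2$ give way to
Proposition~\ref{prop:stable}. The calculation of Brunerie's number gives way to
Section~\ref{sec:two}, which needs neither an integer-valued Hopf invariant nor an
explicit equivalence $\Sn1*\Sn1\simeq\Sn3$ beyond what is in \ref{F:spheres}. The
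only explicit calculation with $2$-loops is the Eckmann--Hilton step in
Lemma~\ref{lem:reflect}.

By \cite[Sec.~6]{CBKB}, the element $w$ is the Whitehead square up to sign, so
Theorem~\ref{thm:two} also gives another proof that Brunerie's number is $\pm2$. We
do not recover the general EHP sequence of \cite{CBKB}, which is of independent
interest. The proofs given here have not been checked in a proof assistant.

\end{document}
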